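\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Eh}{\hat{\mathbb E}}
\newcommand{\Et}{\tilde{\mathbb E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Optimal convergence rates for the functional universal robust limit theorem under convex expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. We prove the universal robust limit theorem under convex expectations, with a convergence rate that is uniform over all Lipschitz functionals of the path. The Gaussian, drift and $\alpha$-stable components may depend on each other arbitrarily, and the limit may be degenerate. This answers a question of Jiang, Hu and Liang. Under a condition on the spectral measures that always holds in dimension one, the exponent is optimal. For third moments, $1<\alpha\le 3/2$ and sufficiently regular tails, it equals $(\alpha+2)/(8\alpha+12)$. The earlier exponent, for terminal functions under sublinear expectations, was below $1/(4\alpha+6)$. The proof replaces uniform consistency estimates by energy and local time estimates along a nearly optimal trajectory.

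\medskip
\textbf{MSC-classification} 60F17, 60F05, 60G52, 65M15.

\section{Introduction}

A limit theorem under a nonlinear expectation is also a convergence theorem for a monotone scheme, and both compare a discrete control problem with a continuous one. The equation behind this paper is the fully nonlinear partial integro-differential equation (PIDE)
\begin{equation}\label{PIDE}
\partial_tu=\sup_{a\in\mathcal A}\Big\{\int_{\R^d}\delta_\lambda u\,F_{\mu_a}(d\lambda)+\langle q_a,D_yu\rangle+\tfrac12\operatorname{tr}[Q_aD_x^2u]-c_a\Big\},\qquad u(0,\cdot)=\phi,
\end{equation}
for $u=u(t,x,y,z)$. Here $\delta_\lambda u=u(t,x,y,z+\lambda)-u-\langle D_zu,\lambda\rangle$, the $F_{\mu_a}$ are $\alpha$-stable L\'evy measures with $\alpha\in(1,2)$, and $c_a\ge0$ is a penalty. Sublinear expectations \cite{P} correspond to $c\equiv0$.

The universal robust limit theorem of Hu, Jiang, Liang and Peng \cite{HJLP} concerns an i.i.d.\ sequence $(X_i,Y_i,Z_i)$ under a sublinear expectation and the walk
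\begin{equation}\label{walk}
W^n_k=\sum_{i=1}^k\big(n^{-1/2}X_i,\ n^{-1}Y_i,\ n^{-1/\alpha}Z_i\big),\qquad 0\le k\le n.
\end{equation}
It identifies the limit of $W^n_n$ through \eqref{PIDE}. It contains Peng's central limit theorem and law of large numbers, and the stable limit theorem of Bayraktar and Munk \cite{BM}.

Rates for the separate components were obtained in \cite{K20,HL,HJL} by Krylov's regularization method \cite{K00}. For the Gaussian component the exponent is $1/6$; Song \cite{S} has since reached the rate $n^{-1/2}\log n$ in the nondegenerate scalar case. Jiang, Hu and Liang \cite{JHL} proved the first rate for the joint theorem. Their exponent is smaller than $1/(4\alpha+6)$, because of the interaction between $X$ and $Z$. They left open whether rates hold for the stable and universal theorems under convex expectations. In that setting the Gaussian theorem is due to Blessing and Kupper \cite{BK}, and its rate in \cite{BJKL} depends on the growth of the expectation. For path functionals, rates were given by Dolinsky \cite{D} and Tan \cite{T} for controlled diffusions, and in \cite{HDC} for classical stable walks.

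We answer the question of \cite{JHL} in every dimension and for all functionals that are Lipschitz in the uniform norm. We also determine how much the interaction between $X$ and $Z$ costs. For instance, suppose that $X$ has three moments, $\alpha\le3/2$, and $Z$ is a square integrable perturbation of a stable vector. We then obtain every exponent below
\[
\frac1{6+\alpha}\quad\text{in general,}\qquad\quad
\frac{\alpha+2}{8\alpha+12}\quad\text{under Assumption \ref{A2}.}
\]
Assumption \ref{A2} is automatic for $d=1$. The second exponent is optimal, already for a sublinear expectation with no uncertainty about the jump law. Thus the joint functional limit is in general approached more slowly than $n^{-1/6}$. Neither exponent deteriorates in passing from sublinear to convex expectations.

As in \cite{K00,K20}, we mollify the value function of one problem and evaluate it along a nearly optimal trajectory of the other. The new observation is that the derivatives of the mollified function are almost martingales along this trajectory. Their total drift is bounded by the consistency error itself. The consistency error, in turn, is bounded by a \emph{fractional power} of their quadratic variation and local time. These two bounds close the estimate.

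Section 2 contains the assumptions and the main results, and Section 3 proves the error bound. Section 4 proves its optimality and treats Pareto-type tails. Section 5 lists what remains open.

\section{Preliminaries and main results}

\subsection{Convex expectations and nonlinear L\'evy processes}

Let $(P_a)_{a\in\mathcal A}$ be laws of a vector $(X,Y,Z)\in\R^{3d}$, with expectations $E_a$. Let $c_a\in[0,\infty)$ satisfy $\inf_ac_a=0$. For Lipschitz $\varphi$ put
\[
\Eh[\varphi(X,Y,Z)]=\sup_{a\in\mathcal A}\{E_a\varphi(X,Y,Z)-c_a\}.
\]
We take $\mathcal A$ countable, since passing to a dense subfamily changes neither $\Eh$ nor \eqref{PIDE}. For an i.i.d.\ sequence in Peng's sense, $\Eh$ is applied to the last variable first, then to the preceding one, and so on. For $\Phi:(\R^{3d})^{n+1}\to\R$ we use the scaling of \cite{BK}:
\[
V_n(\Phi)=\tfrac1n\Eh\big[n\Phi(W_0^n,\dots,W_n^n)\big].
\]
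In the sublinear case the factors $n$ cancel. By backward induction, $V_n(\Phi)$ is the supremum of $E[\Phi(W^n)-n^{-1}\sum_{k<n}c_{a_k}]$ over adapted, possibly randomized, choices $a_k$, the next summand having conditional law $P_{a_k}$.

For a finite measure $\mu$ on the unit sphere $\Sp\subset\R^d$, let
\[
F_\mu(B)=\int_\Sp\mu(d\omega)\int_0^\infty1_B(\lambda\omega)\lambda^{-1-\alpha}d\lambda .
\]
Let $\mathsf S_\mu$ be the centered stable law with L\'evy measure $F_\mu$. We write $d_\beta$ for the Wasserstein distance of order $\beta$. It can be finite between laws whose $\beta$-th moments are infinite.

\begin{assumption}\label{A1}
Let $1<\alpha<\beta\le2$ and $2<p\le\min\{3,\alpha/(\alpha-1)\}$. There are a constant $\Lambda$, numbers $m_a\ge1$ and measures $\mu_a$ such that, for every $a$:
\begin{description}
\item[(i)] $E_aX=E_aZ=0$, $E_a|X|^p\le m_a^p$ and $E_a|Y|^2\le m_a^2$;
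\item[(ii)] $\mu_a(\Sp)\le m_a^\alpha$ and $d_\beta(P_a\circ Z^{-1},\mathsf S_{\mu_a})\le m_a$;
\item[(iii)] $m_a^p\le\Lambda(1+c_a)$.
\end{description}
\end{assumption}

Condition (ii) is a uniform version of the tail condition in \cite{JS}. It takes the place of the abstract consistency condition in \cite{JHL}. For $X$, conditions (i) and (iii) require only centering and $\Eh[|X|^p/\Lambda]<\infty$ for some $\Lambda$. Nothing is assumed about the dependence between $X$, $Y$ and $Z$.

Set $q_a=E_aY$ and $Q_a=E_a[XX^\intercal]$. A \emph{control} consists of a filtered probability space, a predictable $\mathcal A$-valued process $(a_s)$ with $E\int_0^1c_{a_s}ds<\infty$, and a process $L=(\xi,\eta,\zeta)$ with $L_0=0$ such that:
\begin{itemize}
\item $\xi$ is a continuous martingale with $d\langle\xi\rangle_s=Q_{a_s}ds$, and $d\eta_s=q_{a_s}ds$;
\item $\zeta$ is a purely discontinuous martingale whose jump measure has compensator $F_{\mu_{a_s}}(d\lambda)\,ds$.
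\end{itemize}
The limit is defined by
\[
\Et[\Psi(L)]=\sup_{\text{controls}}E\Big[\Psi(L)-\int_0^1c_{a_s}ds\Big],\qquad
\tilde V_n(\Phi)=\Et[\Phi(L_0,L_{1/n},\dots,L_1)].
\]
For $c\equiv0$ this is the control formulation of the nonlinear L\'evy process of \cite{NN}.

\subsection{Main results}

\begin{assumption}\label{A2}
There are $\kappa\in(0,1]$ and subspaces $\mathcal V_1,\dots,\mathcal V_I$ of $\R^d$ such that every $\mu_a$ is a sum $\sum_{i\le I}\mu_{a,i}$, where $\mu_{a,i}$ is a measure on $\Sp\cap\mathcal V_i$ and
\begin{equation}\label{ell}
\int\langle v,\omega\rangle^2\mu_{a,i}(d\omega)\ge\kappa|v|^2\mu_{a,i}(\Sp),\qquad v\in\mathcal V_i .
\end{equation}
\end{assumption}

This holds if $d=1$, or if the normalized spectral measures are uniformly nondegenerate. It also holds if all $\mu_a$ are nonnegative combinations of finitely many arbitrary measures. The jump intensities may vanish, and the matrices $Q_a$ may be singular.

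Let $\mathrm{Lip}_1$ be the set of all $\Phi$ with $|\Phi(w)-\Phi(w')|\le\max_k|w_k-w_k'|$. Put
\[
\mathrm{Err}_n=\sup_{\Phi\in\mathrm{Lip}_1}|V_n(\Phi)-\tilde V_n(\Phi)|,\qquad
\Gamma(\chi)=\min\Big\{\Big(\frac{2p}{p-2}+\chi\Big)^{-1},\ \frac1\alpha-\frac1\beta\Big\}.
\]

\begin{theorem}\label{main}
Suppose that Assumption \ref{A1} holds. Let $\chi=2\alpha/(2+\alpha)$ if Assumption \ref{A2} holds, and $\chi=\alpha$ otherwise. Then for every $\delta>0$,
\[
\mathrm{Err}_n\le Cn^{-\Gamma(\chi)+\delta},\qquad n\ge1.
\]
The constant $C$ depends only on $\delta$, $d$ and the parameters in the assumptions.
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
For all $\alpha,\beta,p$ as in Assumption \ref{A1} there is a sublinear expectation with $d=1$, satisfying both assumptions, such that
\[
\liminf_{n\to\infty}\ n^{\Gamma(2\alpha/(2+\alpha))}\,\mathrm{Err}_n>0 .
\]
\end{theorem}

A Lipschitz constant $K>1$ is handled by dividing $\Phi$ and $c$ by $K$, which replaces $\Lambda$ by $K\Lambda$.

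\subsection{Convergence rate of the probabilistic approximation scheme}

Let $h=1/n$ and let $\phi$ be Lipschitz. Define $u_h(0,\cdot)=\phi$ and
\[
u_h(t+h,w)=h\,\Eh\big[h^{-1}u_h\big(t,w+(h^{1/2}X,hY,h^{1/\alpha}Z)\big)\big].
\]
Let $u(t,w)=\Et[\phi(w+L_t)]$, the value function whose Bellman equation is \eqref{PIDE}. For $c\equiv0$ and bounded $\phi$, the function $u$ is the unique viscosity solution \cite{NN}, and $u_h$ is the scheme of \cite{JHL}. Taking $\Phi=\phi(w+w_k)$ gives the following.

\begin{corollary}
In the setting of Theorem \ref{main}, $|u_h(kh,w)-u(kh,w)|\le C_\phi h^{\Gamma(\chi)-\delta}$ for all $k\le n$ and $w\in\R^{3d}$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

We first bring the two control problems to a common form. We then regularize, prove the energy estimates, and close the argument by interpolation.

Throughout, $h=1/n$, $\delta\le1$, $\Phi\in\mathrm{Lip}_1$ and $\Phi(0)=0$. Put $p'=p/(p-1)$, so that $\alpha\le p'<2$. We may take $n\ge3$, since the values are bounded by Lemma \ref{apriori} below.

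Decreasing $\beta$ preserves Assumption \ref{A1}. We may therefore suppose, without changing $\Gamma(\chi)$, that $1/\alpha-1/\beta\le1/2-1/p$. With $v=\alpha/p\in[\alpha-1,1)$ this gives $\alpha/\beta\ge v+1-\alpha/2\ge(1+v)/2$. Since $(1+v)(2-v)>2$, it follows that
\begin{equation}\label{beta}
\beta<\alpha(2-\alpha/p).
\end{equation}

\subsection{Reduction to one jump per step}\label{reduction}

For a probability $\nu$ on $\mathcal A$, let $c_\nu,q_\nu,Q_\nu,\mu_\nu$ be the $\nu$-averages. We consider only $\nu$ with $c_\nu<\infty$. Put
\[
M_\nu=\Lambda_1(1+c_\nu),\qquad \ell_\nu=2h^{1/\alpha}M_\nu^{1/p},
\]
where $\Lambda_1\ge\Lambda$ is a sufficiently large constant. Then $1\le\int m_a^p\,d\nu\le M_\nu$, $|q_\nu|\le M_\nu^{1/p}$ and $\mu_\nu(\Sp)\le M_\nu^{\alpha/p}$.

\begin{definition}
A random vector $(x,y,z)$ is a \emph{step of type $\nu$} if it can be coupled with a vector $J\in\R^d$ so that:
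\begin{description}
\item[(S1)] $Ex=0$, $E[xx^\intercal]=hQ_\nu$ and $E|x|^p\le h^{p/2}M_\nu$;
\item[(S2)] the law of $J$ equals $hF_{\mu_\nu}$ on $\{|J|>\ell_\nu\}$, and its remaining mass is at $0$;
\item[(S3)] $Ey=hq_\nu$, $Ez=0$ and $E|y|^\beta+E|z-J|^\beta\le Ch^{\beta/\alpha}M_\nu$.
\end{description}
The \emph{reduced step} is $b_\nu+(x,0,J)$, where $b_\nu=(0,hq_\nu,-EJ)$.
\end{definition}

The choice of $\ell_\nu$ ensures that $P(J=0)\ge1/2$.

\begin{lemma}\label{type}
The following are steps of type $\nu$:
\begin{description}
\item[(i)] $L_h$, under any control with $\nu(\{a\})=h^{-1}E\int_0^h1_{\{a_s=a\}}ds$;
\item[(ii)] $(h^{1/2}X,hY,h^{1/\alpha}Z)$, under $\int P_a\,\nu(da)$.
\end{description}
\end{lemma}

\begin{proof}
The assertions on $x$ and $y$ follow from the inequalities of Jensen and Burkholder--Davis--Gundy (BDG). For $z$ we may take $h=1$ by scaling. Write $M=M_\nu$ and $m_s=m_{a_s}$, so that $E\int_0^1m_s^pds\le M$.

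(i) Call a jump of $\zeta$ at time $s$ \emph{large} if its size exceeds $m_s$, and \emph{small} otherwise. The small jumps satisfy
\[
E\sum_{\text{small}}|\Delta\zeta_s|^\beta\le CE\int_0^1m_s^\beta ds\le CM .
\]
By BDG, the $\beta$-th moment of their compensated sum is at most $CM$. The compensator of the sum of the large jumps is bounded by $C\int_0^1m_sds$. Large jumps arrive with intensity at most $1$, so their number $N$ satisfies $Ee^N\le e^{e-1}$.

Let $J'$ be the biggest large jump and $J''$ the size of the second biggest, each being $0$ if it does not exist. The number of jumps exceeding $\rho$ has compensator at most $K=\rho^{-\alpha}\int_0^1m_s^\alpha ds$. Let $G$ be the event that such a jump occurs, so that $P(G)\le EK$. Compensating the jumps after the first one and using H\"older's inequality,
\[
P(J''>\rho)\le E[K1_G]\le(EK^{p/\alpha})^{\alpha/p}(EK)^{1-\alpha/p}\le M\rho^{-\alpha(2-\alpha/p)} .
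\]
By \eqref{beta}, $J''$ has a moment of some order greater than $\beta$ bounded by $CM$. H\"older's inequality then gives $E(NJ'')^\beta\le CM$. Consequently $E|\zeta_1-J'|^\beta\le CM$.

Away from the origin, $F_{\mu_\nu}-\mathrm{law}(J')$ is the mean measure of the jumps other than $J'$. It is therefore nonnegative, with $\beta$-th moment at most $CM$. For $J$ as in (S2), direct integration gives the same for $F_{\mu_\nu}-\mathrm{law}(J)$. A maximal coupling thus satisfies
\[
E|J-J'|^\beta\le C\int|\lambda|^\beta\,|\mathrm{law}(J)-\mathrm{law}(J')|(d\lambda)\le CM .
\]

(ii) Given $a$, couple $Z$ with $Z^*\sim\mathsf S_{\mu_a}$ as in Assumption \ref{A1}(ii). Then $Z^*$ has the law of $\zeta_1$ under the control that draws $a$ from $\nu$ and keeps it. Apply (i) and glue the couplings.
\end{proof}

The same proof applies to conditional laws given the past, and maximal couplings can be chosen measurably in their marginals. After adding independent randomization, every strategy in either problem therefore gives a process $(W_k)_{k\le n}$ with the following property. For a filtration $(\mathcal G_k)$, the increment $W_{k+1}-W_k$ is conditionally a step of some $\mathcal G_k$-measurable type $\nu_k$. The expected penalty is $\mathsf c=hE\sum_kc_{\nu_k}$. Let $\bar W$ be the \emph{reduced process}, obtained by summing the reduced steps.

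\begin{lemma}\label{apriori}
We have
\[
E\max_k|W_k-\bar W_k|\le Ch^{1/\alpha-1/\beta}(1+\mathsf c)^{1/\beta},\qquad
E\max_k|\bar W_k|\le C(1+\mathsf c)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
The process $W-\bar W$ is a martingale, so the first bound follows from (S3) and BDG. The first two components of $\bar W$ contribute at most $C(1+\mathsf c)^{1/p}$. For the third, split the jumps at size $\rho$, and estimate the compensated sums in $L^2$ and $L^1$ respectively. This gives $C((1+\mathsf c)\rho^{2-\alpha})^{1/2}+C(1+\mathsf c)\rho^{1-\alpha}$. Take $\rho=(1+\mathsf c)^{1/\alpha}$.
\end{proof}

Both bounds are sublinear in $\mathsf c$. Hence the values of the original and reduced problems are bounded by $C$, and nearly optimal strategies have $\mathsf c\le C$.

Call either of the two problems the \emph{source} and the other the \emph{target}. In the target, consider the step obtained by drawing $a$ from $\nu$ and using it for one period. Let $\pi'_\nu$ be the law of the associated pair $(x,J)$. Define $U_n=\Phi$ and, for $w=(w_0,\dots,w_k)$,
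\begin{equation}\label{DP}
U_k(w)=\sup_\nu\Big\{\int U_{k+1}\big(w,w_k+b_\nu+(x,0,J)\big)\,d\pi'_\nu-hc_\nu\Big\}.
\end{equation}
A reduced step has first moment at most $CM_\nu^{1/p}$, so the $U_k$ are finite. They are $1$-Lipschitz in the uniform norm, as is the expression in braces for each $\nu$. Nearly optimal $\nu$ can therefore be selected measurably, with countably many values. Such a selection defines a randomized strategy of the target. By Lemma \ref{apriori},
\begin{equation}\label{target}
U_0(0)\le\text{value of the target}+Ch^{1/\alpha-1/\beta}.
\end{equation}

Define $\ep$ and $\tau$ by
\begin{equation}\label{scales}
h=\ep^{\frac{2p}{p-2}+\chi},\qquad\tau=\ep^{\chi/2};\qquad\text{then}\quad h^{p/2}\ep^{-p}=h\tau^{p-2},\quad h\le\tau^2\le1 .
\end{equation}

\begin{proposition}\label{key}
For every reduced process $\bar W$ with $\mathsf c\le C$,
\[
\mathrm{gap}:=E\Phi(\bar W)-\mathsf c-U_0(0)\le Cn^\delta\ep .
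\]
\end{proposition}

Apply this to a nearly optimal strategy of the source, and use Lemma \ref{apriori} and \eqref{target}. The two choices of the source give the two inequalities in Theorem \ref{main}. It remains to prove the proposition, for which we may assume that $\mathrm{gap}\ge0$.

\begin{remark}[The stable case]\label{stable}
If $X=0$, all reduced steps of a given type have the same law, and \eqref{DP} gives $\mathrm{gap}\le0$ directly. Hence $\mathrm{Err}_n\le Cn^{-(1/\alpha-1/\beta)}$ for arbitrary spectral measures. For this conclusion, $p$ may be any number greater than $2$ satisfying \eqref{beta}. The second example in Section \ref{optimality} shows that this order is exact.
\end{remark}

\subsection{Regularization and consistency}

Write $E_k=E[\,\cdot\,|\mathcal G_k]$, and abbreviate $M_{\nu_k},c_{\nu_k},\pi'_{\nu_k}$ to $M_k,c_k,\pi_k'$. Then $E\sum_khM_k\le C$. Let $\pi_k$ be the conditional law of the next pair $(x,J)$ of $\bar W$. Set
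\[
O_k(x,J)=\bar W_k+b_{\nu_k}+(x,0,J),\qquad\bar x=x/\ep .
\]
By (S1) and \eqref{scales}, under both $\pi_k$ and $\pi_k'$,
\begin{equation}\label{mom}
\int\tau^{2-p}|\bar x|^p\le hM_k .
\end{equation}

Put $R=n^\delta\ep$. We remove the dependence on the past by setting
\[
f_k(w)=\inf\{U_k(w_0,\dots,w_{k-1},w):|w_j-\bar W_j|\le R\text{ for all }j<k\},\qquad w\in\R^{3d}.
\]
Each $f_k$ is $1$-Lipschitz, and $f_{k+1}$ is $\mathcal G_k$-measurable. By \eqref{DP},
\begin{equation}\label{defect}
\D_k(e):=f_k(\bar W_k+e)-\int f_{k+1}(O_k(x,J)+e)\,d\pi_k'+hc_k\ge0\qquad\text{for }|e|\le R .
\end{equation}

Fix an integer $l\ge\max\{3,2/\delta\}$. Let $\varrho$ be the probability density proportional to $(1-|e|^2/R^2)_+^{2l+3}$. By Young's inequality, for multi-indices with $|\iota|\le l$,
\begin{equation}\label{kernel}
\ep^{|\iota|}|D^\iota\varrho|\le CR^{-3d}n^{-\delta|\iota|}(1-|e|^2/R^2)_+^{2l+3-|\iota|}\le C\big(\varrho+n^{-4}R^{-3d}1_{\{|e|\le R\}}\big).
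\end{equation}
Define
\[
\psi_k^\iota=\ep^{|\iota|-1}D^\iota(f_k*\varrho),\qquad g_k=(\psi_k^\iota)_{1\le|\iota|\le l},\qquad g_k^\circ=g_k(\bar W_k).
\]
We have $|\psi_k^\iota|\le Cn^{-\delta(|\iota|-1)}$ for $1\le|\iota|\le2l+3$. In particular $g_k$ is bounded, and for these $\iota$,
\begin{equation}\label{closed}
\psi_k^\iota\text{ is either a component of }g_k\text{ or }O(n^{-2}).
\end{equation}
Finally, put
\[
\Delta_k(J)=g_{k+1}(O_k(0,J))-g_{k+1}(O_k(0,0)),
\]
\[
B_k=\tau^{2-p'}E_k|\Delta_k(J)|^{p'},\qquad T=n^\delta+E\sum_{k<n}B_k<\infty .
\]

\begin{lemma}[Consistency]\label{cons}
For $0\le|\iota|\le l$,
\[
\Big|\int\psi_{k+1}^\iota(O_k(x,J))\,d(\pi_k-\pi_k')\Big|\le C(hM_k+B_k).
\]
\end{lemma}

\begin{proof}
Expand to second order in $x$ around $O_k(0,J)$. The remainder is at most $C(|\bar x|^2\wedge|\bar x|^3)\le C|\bar x|^p$. Next, replace the first and second derivatives at $O_k(0,J)$ by those at $O_k(0,0)$. By \eqref{closed}, this costs at most
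\[
C(|\bar x|+|\bar x|^2)(|\Delta_k|+n^{-2})\le C(|\bar x||\Delta_k|+|\bar x|^p+n^{-2}).
\]
What remains is a function of $J$ plus a quadratic polynomial in $x$. By (S1) and (S2), its integral against $\pi_k-\pi_k'$ vanishes. To conclude, use \eqref{mom} and Young's inequality
\[
|\bar x||\Delta_k|\le\tau^{2-p}|\bar x|^p+\tau^{2-p'}|\Delta_k|^{p'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{quasi}
We have $\mathrm{gap}\le C\ep T$ and $E\sum_k|E_kg_{k+1}^\circ-g_k^\circ|\le CT$.
\end{lemma}

\begin{proof}
Let $\bar\D_k=\int\D_k\varrho\ge0$. Integrate \eqref{defect} against $\varrho$, and replace $\pi_k'$ by $\pi_k$ using Lemma \ref{cons} with $\iota=0$. The expectations then telescope. Since $f_0*\varrho(0)\le U_0(0)+R$ and $f_n*\varrho(\bar W_n)\ge\Phi(\bar W)-R$, we obtain
\begin{equation}\label{budget}
\mathrm{gap}+E\sum_k\bar\D_k\le2R+C\ep E\sum_k(hM_k+B_k)\le C\ep T .
\end{equation}

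Now integrate \eqref{defect} against $(-1)^{|\iota|}\ep^{|\iota|-1}D^\iota\varrho$ for $1\le|\iota|\le l$. The term $hc_k$ disappears. The function $\D_k$ is $2$-Lipschitz, so $0\le\D_k\le\bar\D_k+4R$ on the support of $\varrho$. Hence \eqref{kernel} gives
\[
\Big|g_k^\circ-\int g_{k+1}(O_k(x,J))\,d\pi_k'\Big|\le C(\ep^{-1}\bar\D_k+n^{-3}).
\]
Replace $\pi_k'$ by $\pi_k$ once more, sum over $k$, and use \eqref{budget} with $\mathrm{gap}\ge0$.
\end{proof}

\subsection{Energy estimates}

Let $\Psi$ be a $C^1$ function with $|D\Psi|\le K$ on a fixed ball containing all values of $g_k^\circ$. By telescoping and Lemma \ref{quasi},
\begin{equation}\label{tanaka}
E\sum_k\big[\Psi(g_{k+1}^\circ)-\Psi(g_k^\circ)-\langle D\Psi(g_k^\circ),g_{k+1}^\circ-g_k^\circ\rangle\big]\le CKT .
\end{equation}
For convex $\Psi$ this is a discrete form of the Tanaka--Meyer bound on local times. We apply it twice.

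In both applications, $(x,J)$ has conditional law $\pi_k$. The pair $(x',0)$ is a conditionally independent sample from $\pi_k(\,\cdot\,|J=0)$, and $\bar x'=x'/\ep$. Note that $\pi_k(\,\cdot\,|J=0)\le2\pi_k$.

\begin{lemma}\label{energy}
For a suitable constant $C_1$, $\ E\sum_kE_k(|\Delta_k(J)|-C_1\tau)_+^2\le CT$.
\end{lemma}

\begin{proof}
Taking $\Psi=|\cdot|^2$ gives $E\sum_k|g_{k+1}^\circ-g_k^\circ|^2\le CT$. Choose $C_1$ so that $g_{k+1}$ is $C_1/(2\ep)$-Lipschitz. Then
\[
|\Delta_k(J)|\le|g_{k+1}(O_k(x,J))-g_k^\circ|+|g_{k+1}(O_k(x',0))-g_k^\circ|+\tfrac{C_1}2(|\bar x|+|\bar x'|).
\]
Since $(|\bar x|-\tau)_+^2\le\tau^{2-p}|\bar x|^p$, inequality \eqref{mom} yields
\[
E_k(|\Delta_k|-C_1\tau)_+^2\le CE_k|g_{k+1}^\circ-g_k^\circ|^2+ChM_k .\qedhere
\]
\end{proof}

The second estimate is needed only under Assumption \ref{A2}. Fix one of the subspaces $\mathcal V=\mathcal V_i$. Let $H_k(w)$ be the matrix, in an orthonormal basis of $\mathcal V$, of the map $\omega\mapsto\ep D_zg_k(w)\omega$, with the rows $|\iota|=l$ replaced by zero. We use the Frobenius norm.

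The entries of $H_k$ are fixed linear combinations of the components of $g_k$, and the deleted rows are $O(n^{-2})$. Applying $\ep$ times a partial derivative to a row of $H_k$ gives either another row or $O(n^{-2})$. By Gronwall's inequality, for $\vartheta\le1$,
\begin{equation}\label{harnack}
|H_k(w)-H_k(w')|\le C\vartheta(|H_k(w')|+n^{-2})\qquad\text{if }|w-w'|\le\vartheta\ep .
\end{equation}
Write $H[x,J]=H_{k+1}(O_k(x,J))$ and
\[
A_{k,i}(J)=\Big(|H[0,J]-H[0,0]|-\tfrac\kappa2|H[0,0]|-C_2n^{-2}\Big)_+ .
\]

\begin{lemma}\label{local}
For suitable constants $C_2$ and $\vartheta\in(0,1]$, we have $A_{k,i}(J)=0$ whenever $|J|\le\vartheta\ep$, and
\[
E\sum_kE_kA_{k,i}(J)\le CT\log n .
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{harnack}. Let $H_k^\circ=H_k(\bar W_k)$. Let $\Psi_0''(u)=(|u|+n^{-2})^{-1}$ and $\Psi_0'(0)=0$, so that $|\Psi_0'|\le C\log n$ on bounded sets. Apply \eqref{tanaka} to $\Psi_0$ composed with each entry of $H_k^\circ$, and sum over the entries. This gives
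\[
E\sum_k\frac{|H_{k+1}^\circ-H_k^\circ|^2}{|H_k^\circ|+|H_{k+1}^\circ|+n^{-2}}\le CT\log n .
\]
Put $r_k=(|H[x,J]-H_k^\circ|-\vartheta|H_k^\circ|)_+$, and define $r_k'$ in the same way from $H[x',0]$. Here $H[x,J]=H_{k+1}^\circ$. If $r_k\ge n^{-2}$, the denominator above is at most $(2+2/\vartheta)|H_{k+1}^\circ-H_k^\circ|$. Therefore
\[
E\sum_k(r_k+r_k')\le3E\sum_kr_k\le C\vartheta^{-1}T\log n .
\]

Suppose that $|\bar x|,|\bar x'|\le\vartheta$. By \eqref{harnack}, with $C$ independent of $\vartheta$,
\[
|H[0,J]-H_k^\circ|+|H[0,0]-H_k^\circ|\le C\vartheta|H_k^\circ|+C(r_k+r_k'+n^{-2}).
\]
Fix $\vartheta$ so small that $C\vartheta\le\kappa/4$. Then $|H_k^\circ|\le2|H[0,0]|+C(r_k+r_k'+n^{-2})$. Substituting this back shows that $A_{k,i}(J)\le C(r_k+r_k')$ if $C_2$ is large.

The complementary event has conditional probability at most $ChM_k$, by \eqref{mom}. Since $A_{k,i}$ is bounded, this event contributes at most $C$ to the sum.
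\end{proof}

\subsection{Error bounds}

Let
\[
\En_k=hM_k+E_k(|\Delta_k(J)|-C_1\tau)_+^2+\sum_{i\le I}E_kA_{k,i}(J).
\]
When $\chi=\alpha$, the last sum is omitted and we put $\vartheta=1$. The last two lemmas give $E\sum_k\En_k\le CT\log n$. The next estimate is a deterministic inequality of Gagliardo--Nirenberg type along the jump directions.

\begin{lemma}\label{interp}
With $\theta=(2-p')/4>0$, we have $B_k\le C(\log n)\,\En_k^{1-\theta}(hM_k)^\theta$.
\end{lemma}

\begin{proof}
We drop the index $k$. Since $B\le C$ and $\En\ge hM$, we may assume that $hM\le(\vartheta/2)^p$. By \eqref{scales},
\[
h\le\ell:=\ell_\nu\le2(h^{p/2}M)^{1/p}\le2\ep(hM)^{1/p}\le\vartheta\ep .
\]
If $\chi=\alpha$, let $\mu=\mu_\nu$. Otherwise let $\mu=\int\mu_{a,i}\,\nu(da)$ for one index $i$; this measure also satisfies \eqref{ell}. It suffices to bound the contribution of $\mu$ to $B$. We may assume that $\mu\ne0$.

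Put $\bar\En=\En/(h\mu(\Sp))\ge1$. Choose an amplitude $\sigma$ and a length $\rho$ by
\[
\begin{array}{lll}
\sigma=\tau\bar\En^{1/2},&\rho=\ep,&\text{if }\chi=\alpha,\\[1mm]
\sigma=\tau\bar\En^{1/(2+\alpha)},\quad&\rho=\ep/\sigma,\quad&\text{if }\chi=2\alpha/(2+\alpha).
\end{array}
\]
In both cases,
\begin{equation}\label{balance}
\sigma\ge\tau\bar\En^{1/4},\qquad\rho\le1,\qquad\rho^\alpha\bar\En=\sigma^2,\qquad h\mu(\Sp)\rho^{-\alpha}=\En\sigma^{-2}.
\end{equation}
Define
\[
\Upsilon(\omega)^2=\frac1\rho\int_\rho^{2\rho}|\Delta(\lambda\omega)|^2d\lambda,\qquad
\Xi(\omega)=\int_0^\infty A_i(\lambda\omega)\lambda^{-1-\alpha}d\lambda ,
\]
with the conventions $\Upsilon=0$ if $\rho<\ep$, and $\Xi=0$ if $\chi=\alpha$. The function $A_i$ vanishes on $\{|J|\le\ell\}$. Thus (S2) and the definition of $\En$ give
\begin{equation}\label{averages}
\int\Upsilon^2d\mu\le C(\tau^2+\rho^\alpha\bar\En)\mu(\Sp)\le C\sigma^2\mu(\Sp),\qquad h\int\Xi\,d\mu\le\En .
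\end{equation}
We claim that, for $\omega$ in the support of $\mu$,
\begin{equation}\label{ray}
|\Delta(\lambda\omega)|\le C\frac\lambda\rho\big(\sigma+\Upsilon(\omega)\big)+\frac{\lambda^{1+\alpha}}{\rho\sigma}\,\Xi(\omega),\qquad0\le\lambda\le\rho .
\end{equation}

\emph{Case $\chi=\alpha$.} On $[0,2\ep]$, the function $\lambda\mapsto\Delta(\lambda\omega)$ differs from its Taylor polynomial of degree $l-1$ by at most $Cn^{-2}\lambda/\ep$, by \eqref{closed}. This polynomial vanishes at $0$. All norms on polynomials of degree less than $l$ are equivalent, so it is bounded on $[0,\ep]$ by $C(\lambda/\ep)(\Upsilon(\omega)+n^{-2})$. Since $n^{-2}\le\sigma$, this proves \eqref{ray}.

\emph{Case $\chi=2\alpha/(2+\alpha)$.} Let $H=H[0,0]$. Integration along the ray gives, for all $\lambda>0$,
\begin{equation}\label{linear}
\Big|\frac\ep\lambda\Delta(\lambda\omega)-H\omega\Big|\le\frac\kappa2|H|+Cn^{-2}+\lambda^\alpha\Xi(\omega).
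\end{equation}
By \eqref{ell} and $|H\omega|\le|H|$, we have $\int|H\omega|\,d\mu\ge\kappa|H|\mu(\Sp)$. If $\rho\ge\ep$, average \eqref{linear} over $\lambda\in[\rho,2\rho]$ and over $\omega$, and use \eqref{averages}:
\[
\kappa|H|\le\frac\kappa2|H|+C\Big(\frac\ep\rho\sigma+n^{-2}+\rho^\alpha\bar\En\Big)\le\frac\kappa2|H|+C\sigma^2 .
\]
Hence $|H|\le C\sigma^2$. If $\rho<\ep$, then $\sigma>1$, and the same bound holds because $H$ is bounded. Inserting it in \eqref{linear}, with $\ep=\rho\sigma$, proves \eqref{ray}.

\smallskip
To finish, note that $\sigma\ge\tau$ implies
\[
|\Delta|^{p'}\le C\sigma^{p'-2}(|\Delta|-C_1\tau)_+^2+C(|\Delta|\wedge\sigma)^{p'} .
\]
Integrate against $hF_\mu$ on $\{|J|>\ell\}$. The first term contributes at most $C\sigma^{p'-2}\En$. By \eqref{balance}, so does the second term on $\{|J|>\rho\}$. For $\ell<\lambda\le\rho$, inequality \eqref{ray} and $p'\ge\alpha$ give
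\[
(|\Delta(\lambda\omega)|\wedge\sigma)^{p'}\le C(\lambda/\rho)^\alpha(\sigma+\Upsilon(\omega))^{p'}+C\sigma^{p'-2}\rho^{-1}\lambda^{1+\alpha}\Xi(\omega).
\]
By \eqref{averages} and \eqref{balance}, this range contributes at most
\[
C(\log n)\,h\mu(\Sp)\rho^{-\alpha}\sigma^{p'}+C\sigma^{p'-2}\En\le C(\log n)\,\sigma^{p'-2}\En .
\]
Finally, $\tau^{2-p'}\sigma^{p'-2}\En\le\En\bar\En^{-\theta}\le\En^{1-\theta}(hM)^\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Sum the bound of Lemma \ref{interp} over $k$ and apply H\"older's inequality:
\[
T\le n^\delta+C(\log n)\Big(E\sum_k\En_k\Big)^{1-\theta}\Big(E\sum_khM_k\Big)^\theta\le n^\delta+C(\log n)^2\,T^{1-\theta}.
\]
Since $T$ is finite, $T\le2n^\delta+C(\log n)^{2/\theta}\le Cn^\delta$. Lemma \ref{quasi} now gives $\mathrm{gap}\le Cn^\delta\ep$. This also completes the proof of Theorem \ref{main}.
\end{proof}

\section{Examples}

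Throughout this section $d=1$ and $c\equiv0$.

\subsection{Proof of Theorem \ref{sharp}}\label{optimality}

We give one example for each term in the minimum defining $\Gamma$. In both examples the sublinear expectation is independent of $n$.

\emph{The interaction term.} Let $\chi=2\alpha/(2+\alpha)$. For each $n$, take $h,\ep,\tau$ from \eqref{scales} and put
\[
r=\ep/\tau=\tau^{2/\alpha},\qquad s=hr^{-\alpha}=h\tau^{-2}.
\]
Then $s\le1$, and $s\to0$ as $n\to\infty$. Let $\mathcal A=\mathbb N\times\mathbb Q$. Under $P_{(n,\vartheta)}$, let $Z$ have characteristic function $e^{-|u|^\alpha}$, let $Y=0$, and let
\[
X=h^{-1/2}\ep\tau\,\varphi_\vartheta(Z),\qquad\varphi_\vartheta(Z)=\cos(\vartheta+s^{1/\alpha}Z)-e^{-s}\cos\vartheta .
\]
The variable $\varphi_\vartheta(Z)$ is centered and bounded by $2$. Its variance is
\[
\Big(\frac{1+e^{-2^\alpha s}}2-e^{-2s}\Big)\cos^2\vartheta+\frac{1-e^{-2^\alpha s}}2\sin^2\vartheta .
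\]
This is at most $Cs$. Because $\alpha<2$, it is at least $s/C$ for large $n$. Hence, by \eqref{scales},
\[
E|X|^p\le Ch^{-p/2}\ep^p\tau^ps=C .
\]
Thus Assumption \ref{A1} holds for every $\beta$, with one fixed spectral measure.

For a path $w_k=(x_k,y_k,z_k)$ define
\[
\Sigma(z)=\tau\sum_{k<n}\big(\cos(z_{k+1}/r)-e^{-s}\cos(z_k/r)\big),\qquad\Phi(w)=-\tfrac14|x_n-\ep\Sigma(z)| .
\]
Telescoping gives
\[
\Sigma(z)=\tau\Big(\cos(z_n/r)-\cos(z_0/r)+(1-e^{-s})\sum_{k<n}\cos(z_k/r)\Big).
\]
The Lipschitz constant of $\Sigma$ is therefore at most $(\tau/r)(2+ns)\le3/\ep$. Hence $\Phi\in\mathrm{Lip}_1$.

In the discrete problem, choosing $(n,\vartheta)$ with $\vartheta=z_k/r$ at step $k$ makes $x_n=\ep\Sigma(z)$. Rational phases approximate this choice arbitrarily well, so $V_n(\Phi)=0$.

Under any control of the limit problem, $\zeta$ is the symmetric stable L\'evy process in the given filtration. Write $\Sigma=\Sigma((\zeta_{kh})_{k\le n})$. By the representation theorem for Poisson random measures, $\operatorname{sgn}\Sigma$ is a constant plus a square integrable stochastic integral against the compensated jump measure of $\zeta$. This integral is orthogonal to the continuous square integrable martingale $\xi$. Hence
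\[
E|\xi_1-\ep\Sigma|\ge E[(\ep\Sigma-\xi_1)\operatorname{sgn}\Sigma]=\ep E|\Sigma| .
\]
Now $\Sigma$ is a sum of $n$ martingale differences bounded by $2\tau$, whose conditional variances are comparable to $\tau^2s=h$. So $E\Sigma^2\ge1/C$, and $E\Sigma^4\le C$ by the Burkholder--Rosenthal inequality. H\"older's inequality gives $E|\Sigma|\ge1/C$. Therefore $\mathrm{Err}_n\ge\ep/C$ for large $n$.

\emph{The tail term.} Let $\mathcal A=\mathbb N$, $X=Y=0$ and $\mu_a=0$. Under $P_n$, let $Z=\pm n^{1/\beta}$ with probability $1/(2n)$ each, and $Z=0$ otherwise. Assumption \ref{A1} holds with $m_a=1$, and $L\equiv0$. Take $\Phi(w)=|z_n|$ and use $P_n$ at every step. Exactly one summand is nonzero with probability at least $1/e$. Hence $\mathrm{Err}_n\ge e^{-1}n^{1/\beta-1/\alpha}$. \qed

\subsection{Pareto-type tails}

Suppose that $Z$ is centered and that, uniformly in $a$, as $z\to\infty$,
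\[
P_a(\pm Z>z)=\big(k_a^\pm/\alpha+O(z^{-\alpha q_0})\big)z^{-\alpha}.
\]
Here $0<q_0\le1$, and the $k_a^\pm$ lie in a compact subset of $(0,\infty)$. These tails include those in \cite[Section 4]{JHL}.

The corresponding stable laws satisfy the same expansion with $q_0=1$. The tail quantiles of the two laws at level $v$ therefore differ by $O(v^{q_0-1/\alpha})$. As in \cite{JS}, the quantile coupling verifies Assumption \ref{A1}(ii) whenever $\beta\le2$ and $1/\alpha-1/\beta<q_0$.

Let $X$ be centered with uniformly bounded third moments, and let $Y$ have uniformly bounded second moments. Whatever the dependence between the components, Theorem \ref{main} gives every exponent below
\[
\min\Big\{\frac{\alpha+2}{8\alpha+12},\,q_0\Big\}\quad\text{if }\alpha\le\frac32,\qquad\quad
\min\Big\{\frac{4-\alpha^2}{8\alpha},\,q_0\Big\}\quad\text{if }\alpha>\frac32 .
\]

For comparison, the exponent in \cite{JHL} is at most $\min\{\frac1{4\alpha+6},\frac{2-\alpha}{2\alpha},\frac{q_0}2\}$. It is stated for terminal functions, in an example where $X$ and $Z$ are independent under each $P_a$. For $\alpha\le3/2$ our exponent is larger by a factor of at least $1+\alpha/2$. For $\alpha$ close to $2$, theirs can exceed ours, by a factor of at most $4/(2+\alpha)$.

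\section{Conclusion}

The stable and universal robust limit theorems hold with polynomial rates under convex expectations, uniformly over Lipschitz path functionals. Under Assumptions \ref{A1} and \ref{A2}, the optimal exponent is
\[
\min\Big\{\Big(\frac{2p}{p-2}+\frac{2\alpha}{2+\alpha}\Big)^{-1},\ \frac1\alpha-\frac1\beta\Big\}.
\]

Three questions are not settled here. The first is the optimal exponent without Assumption \ref{A2}, which lies between $\Gamma(\alpha)$ and $\Gamma(2\alpha/(2+\alpha))$. The second is the gain from moments of $X$ beyond $\min\{3,\alpha/(\alpha-1)\}$. The third is the gain from restricting to terminal functions, since our lower bound for the interaction term uses a functional of the whole path.

\end{document}
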